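# A short proof that chains, slopes and curves define the same Sobolev space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo and Cavallucci proved that chain upper gradients and slopes of Lipschitz functions define the same Sobolev space, with the same norm, on every metric measure space. On complete spaces, upper gradients along curves define it too. We prove these statements for all $1\le p<\infty$ by a single approximation argument in $\ell^\infty$. The main tools are Lusin's theorem and the Arzelà–Ascoli theorem in a compact metric space. The density in energy of Lipschitz functions is not assumed: the same argument proves it.

## 1. The theorem

Let $(X,d)$ be a separable metric space, not necessarily complete. Let $\mathfrak m$ be a Radon measure on $X$ that is finite on bounded sets, and let $1\le p<\infty$. A *pair* $(u,g)$ consists of a measurable function $u:X\to\mathbb R$ and a Borel function $g:X\to[0,\infty]$, both defined everywhere and $p$-integrable. We consider four classes of pairs.

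- $\mathcal P_{\rm curve}$: for every rectifiable curve $\gamma$ in $X$, with endpoints $x$ and $y$, we have $|u(y)-u(x)|\le\int_\gamma g\,ds$.
- $\mathcal P_{\rm AGS}$: $u$ is Lipschitz and $g\ge\operatorname{lip}u$. Here $\operatorname{lip}u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, with value $0$ at isolated points.
- $\mathcal P_{\mathscr C}$: there is $\varepsilon>0$ such that every chain $q_0,\dots,q_N\in X$ with $0<d(q_i,q_{i+1})\le\varepsilon$ satisfies
$$u(q_N)-u(q_0)\le\sum_{i=0}^{N-1}\frac{g(q_i)+g(q_{i+1})}{2}\,d(q_i,q_{i+1}).\tag{1}$$
- $\mathcal P_{\mathscr C,\rm Lip}$: the pair belongs to $\mathcal P_{\mathscr C}$, and both $u$ and $g$ are Lipschitz.

Each class $\mathcal P_*$ defines a relaxed energy on $L^p=L^p(X,\mathfrak m)$:
$$\tilde F_*(u)=\inf\Big\{\liminf_{n\to\infty}\|g_n\|_p:\ (u_n,g_n)\in\mathcal P_*,\ u_n\to u\text{ in }L^p\Big\}.\tag{2}$$
The space $H^{1,p}_*(X)=\{\tilde F_*<\infty\}$ has norm $(\|u\|_p^p+\tilde F_*(u)^p)^{1/p}$.

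These are the spaces of [CC]. Reversing the chain gives (1) with an absolute value on the left. The limit $\varepsilon\to0$ in [CC] is an infimum over $\varepsilon$, because the condition weakens as $\varepsilon$ decreases.

**Theorem** ([CC, Theorems 1.1 and 1.2]). *With equality of norms,*
$$H^{1,p}_{\mathscr C}(X)=H^{1,p}_{\mathscr C,\rm Lip}(X)=H^{1,p}_{\rm AGS}(X).$$
*If $X$ is complete, these spaces also equal $H^{1,p}_{\rm curve}(X)$, with the same norm.*

We prove slightly more. The corresponding classes of pairs have the same closure in $L^p\times L^p$. Moreover, the average in (1) may be replaced by $\theta(g(q_i),g(q_{i+1}))$ for any function $\theta$ with
$$\min\{a,b\}\le\theta(a,b)\le\max\{a,b\}.\tag{3}$$
This includes the asymmetric variants $\theta(a,b)=\lambda a+(1-\lambda)b$, $0\le\lambda\le1$, of [CC, §6.2].

## 2. Previous proofs and what is new

For complete $X$, the equality $H^{1,p}_{\rm AGS}=H^{1,p}_{\rm curve}$ is due to Ambrosio, Gigli and Savaré [AGS] for $p>1$, and to Ambrosio and Di Marino [AD] for $p=1$. Their method uses gradient flows and the Hopf–Lax semigroup; see [APS] for a recent extension. For $p>1$, Savaré [S] gave a proof by minimax duality, and Lučić and Pasqualetto [LP] gave one by convex duality and Smirnov's superposition principle. These works also treat definitions by plans, which are not part of the theorem above.

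The most elementary earlier proof of this equality that I know is Eriksson-Bique's [EB]. It covers all $p\ge1$ and proceeds by minimizing sums over chains.

The only earlier proof of the chain statements that I know is in [CC]. It quotes the equality above, runs a nine-step adaptation of the argument of [EB] twice, and treats non-complete spaces through a modulus of chain families.

The contribution of this paper is the proof, which rests on three observations.

1. All the gradients above satisfy one inequality along paths of $\ell^\infty$ that lie in $X$ at almost every time. So one approximation argument handles them all, and it does not need completeness.
2. A small enlargement of the gradient has compact sublevel sets. Extended by $+\infty$, it is therefore lower semicontinuous for a weaker norm in which the balls of $\ell^\infty$ are compact. We can then minimize over ordinary paths in $\ell^\infty$, and never need to pass from chains to a limit curve.
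3. If the cutoff is applied to the approximating functions, it needs only the product rule for Lipschitz functions.

The table lists what these observations remove. Numbering in [CC] refers to the arXiv version.

| Earlier ingredient | Replacement here |
|---|---|
| Compactness theorem for chains in non-proper spaces [EB, Lemma 2.18] | The usual Arzelà–Ascoli theorem |
| Semicontinuity of sums along chains converging to a curve [EB, Lemma 2.19] | Uniform and monotone convergence of integrals |
| Reduction to nonnegative functions [EB], or a chain Leibniz rule and a three-case analysis [CC, §6.1] | The product rule |
| Approximation of Lebesgue integrals by Riemann sums [CC, Propositions 2.4 and 2.8] | Identity (5) |
| Chain modulus, Fuglede's lemma and invariance under completion [CC, §5 and Theorem 6.9] | Not needed |

Several ideas are borrowed. Taking an infimum of path integrals and arguing by compactness goes back at least to Heinonen–Koskela [HK] and Cheeger [Ch]. The penalty on complements of compact sets in (7) is Eriksson-Bique's. Embeddings in Banach spaces appear in [EB] and [LP], and auxiliary compact topologies in [S]. Lemma 1(c) is related to [CC, Proposition 4.4] and [JSYY]. No result of these papers is used below.

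## 3. One inequality for all the gradients

Fix $x_0\in X$ and a dense sequence $(x_i)_{i\ge1}$. The isometry $x\mapsto(d(x,x_i)-d(x_0,x_i))_{i\ge1}$ lets us regard $X$ as a subset of $(\ell^\infty,\|\cdot\|)$.

A *path* is a $1$-Lipschitz map $\gamma:[0,L]\to\ell^\infty$ with $L\ge0$. We extend it to be constant on $(-\infty,0]$ and on $[L,\infty)$, and write
$$I_\gamma(g)=\int_0^L g(\gamma(t))\,dt.$$
A pair $(u,g)$ is *admissible* if
$$|u(\gamma(L))-u(\gamma(0))|\le I_\gamma(g)\tag{4}$$
for every path that lies in $\{x\in X:g(x)<\infty\}$ at $t=0$, at $t=L$, and at almost every $t$. For such a path, $g\circ\gamma$ is defined almost everywhere and is Lebesgue measurable.

**Lemma 1.** *A pair $(u,g)$ is admissible in each of the following cases:*

*(a) $X$ is complete and $(u,g)\in\mathcal P_{\rm curve}$;*

*(b) $(u,g)\in\mathcal P_{\rm AGS}$;*

*(c) for some $\varepsilon>0$, we have $|u(x)-u(y)|\le\max\{g(x),g(y)\}\,d(x,y)$ whenever $0<d(x,y)\le\varepsilon$.*

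*Proof.* Let $\gamma$ be a path as in the definition. We may assume $I_\gamma(g)<\infty$.

In case (a), $X$ is closed in $\ell^\infty$, so $\gamma$ lies entirely in $X$. Its speed is at most $1$, so $\int_\gamma g\,ds\le I_\gamma(g)$, which gives (4).

In the other cases put $\varphi=u\circ\gamma$ and $k=g\circ\gamma$. Both are finite constants on $(-\infty,0]$ and on $[L,\infty)$, and $k\in L^1_{\rm loc}(\mathbb R)$.

We also have $\varphi\in L^1_{\rm loc}(\mathbb R)$. This is clear in case (b). In case (c), $u$ is continuous on each set $\{g\le n\}$, so $\varphi$ is measurable. Local integrability then follows from $|\varphi(t)-\varphi(s)|\le\varepsilon(k(t)+k(s))$ for $|t-s|\le\varepsilon$.

For every $r>0$, a change of variables gives
$$\varphi(L)-\varphi(0)=\frac1r\int_L^{L+r}\varphi-\frac1r\int_{-r}^0\varphi=\int_{-r}^{L}\frac{\varphi(t+r)-\varphi(t)}{r}\,dt.\tag{5}$$
Let $r=1/n\to0$.

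In case (b), the absolute value of the last integrand is bounded by the Lipschitz constant of $u$. Its upper limit is at most $\operatorname{lip}u(\gamma(t))\le k(t)$ for almost every $t$. The reverse Fatou lemma gives (4).

In case (c), once $r\le\varepsilon$, that absolute value is at most
$$\max\{k(t),k(t+r)\}\le k(t)+|k(t+r)-k(t)|.$$
Continuity of translations in $L^1_{\rm loc}$ gives (4). ∎

## 4. The approximation

Call $(f,h)$ *regular* if $f$ and $h\ge0$ are bounded Lipschitz functions on $X$ and, for some $\varepsilon>0$,
$$|f(x)-f(y)|\le h(x)\,d(x,y)\qquad\text{whenever }d(x,y)\le\varepsilon.\tag{6}$$
Let $\mathcal R$ be the set of regular $(f,h)$ for which both functions have bounded support.

**Proposition 2.** *Every admissible pair $(u,g)$ is a limit in $L^p\times L^p$ of elements of $\mathcal R$.*

*Proof.* Truncating $u$ preserves (4), so we may assume $|u|\le M$. Fix a ball $B$ of $X$ and $\eta\in(0,1)$, and put $b=\mathfrak m(B)^{1/p}$. Steps 1–3 construct a regular $(f,h)$ close to $(u,g)$ on $B$. Step 4 is the cutoff.

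We use a second norm on $\ell^\infty$,
$$|z|_w=\sup_{i\ge1}|z_i|/i\le\|z\|,$$
and mark notions that refer to it by the prefix $w$. On $\|\cdot\|$-bounded sets, $w$-convergence is coordinatewise convergence. Hence closed $\|\cdot\|$-balls are $w$-compact. A compact set is also $w$-compact, and the two topologies agree on it.

**Step 1. A majorant of $g$ with compact sublevel sets.** By Lusin's theorem there are compact sets $K_1\subset K_2\subset\cdots\subset B$ such that $u|_{K_n}$ and $g|_{K_n}$ are finite and continuous, and $\mathfrak m(B\setminus K_n)^{1/p}\le2^{-n}\eta$. Extend $g$ by $+\infty$ outside $X$, and define on $\ell^\infty$
$$G=g+\eta+\sum_{n=1}^\infty\mathbf 1_{\ell^\infty\setminus K_n}.\tag{7}$$
Then $\|G-g\|_{L^p(B)}\le(b+1)\eta$.

Outside $K_n$ we have $G>n$. On $K_n$, the function $G$ is a finite sum of lower semicontinuous functions. So each sublevel set $\{G\le a\}$, $a\in\mathbb R$, is a closed subset of some $K_n$. It is therefore compact, hence $w$-closed. Thus $G$ is $w$-lower semicontinuous on $\ell^\infty$.

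For $j\ge1$ set
$$h_j(z)=\min\Big\{j,\ \inf_{y\in\ell^\infty}\big(G(y)+j|z-y|_w\big)\Big\}.$$
These functions increase with $j$, are $j$-Lipschitz for both norms, and satisfy $\eta\le h_j\le\min\{j,G\}$. They converge pointwise to $G$. Indeed, if $a<G(z)$, then $G>a$ on a $w$-ball about $z$ of some radius $\delta>0$, so $h_j(z)\ge\min\{j,a,j\delta\}$. By dominated convergence, $h_j\to G$ in $L^p(B)$.

**Step 2. For all large $j$, every path $\gamma:[0,L]\to\ell^\infty$ with both endpoints in $K_1$ satisfies**
$$u(\gamma(L))\le u(\gamma(0))+I_\gamma(h_j)+\eta.\tag{8}$$

Suppose not. Then for infinitely many $j$ there is a path $\gamma_j:[0,L_j]\to\ell^\infty$ with endpoints in $K_1$ and
$$I_{\gamma_j}(h_j)+\eta<u(\gamma_j(L_j))-u(\gamma_j(0)).$$
Since $h_j\ge\eta$, we have $L_j\le2M/\eta$. So all these paths lie in one closed ball, which is $w$-compact. They are $1$-Lipschitz for $|\cdot|_w$. By the Arzelà–Ascoli theorem, along a subsequence, $L_j\to L$ and $\gamma_j\to\gamma$ $w$-uniformly on $[0,2M/\eta]$.

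Each coordinate of $\gamma$ is $1$-Lipschitz, so $\gamma|_{[0,L]}$ is a path. The endpoints of $\gamma_j$ lie in $K_1$ and $w$-converge to $\gamma(0)$ and $\gamma(L)$. Hence these two points lie in $K_1$, and the endpoints converge in norm.

Fix $i$. The function $h_i$ is bounded and $w$-Lipschitz, $h_i\le h_j$ for $j\ge i$, and $u|_{K_1}$ is continuous. Therefore
$$I_\gamma(h_i)+\eta=\lim_j I_{\gamma_j}(h_i)+\eta\le u(\gamma(L))-u(\gamma(0)).$$
Letting $i\to\infty$, monotone convergence gives
$$I_\gamma(G)+\eta\le u(\gamma(L))-u(\gamma(0)).$$
In particular $I_\gamma(G)<\infty$. Since $G\ge g$, the path $\gamma$ lies in $\{x\in X:g(x)<\infty\}$ at almost every time. Its endpoints lie there too, because they belong to $K_1$. So (4) applies to $\gamma$, and it contradicts the last inequality.

**Step 3. The approximating function.** Fix $j$ so large that (8) holds and $\|h_j-G\|_{L^p(B)}\le\eta$. For $z\in\ell^\infty$ define
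$$f(z)=\min\Big\{M,\ \inf\big\{u(\gamma(0))+I_\gamma(h_j):\ \gamma\text{ is a path from a point of }K_1\text{ to }z\big\}\Big\},$$
where $\inf\emptyset=\infty$. Then $|f|\le M$. On $K_1$, the paths with $L=0$ give $f\le u$, and (8) gives $f\ge u-\eta$.

A path ending at $z$ can be continued at unit speed along the segment $[z,z']$. Doing this in both directions gives
$$|f(z)-f(z')|\le\|z-z'\|\max_{[z,z']}h_j .$$
The maximum is at most $j$, so $f$ is Lipschitz. It is also at most $h_j(z)+\eta$ when $\|z-z'\|\le\eta/j$. Thus, with $h=h_j+\eta$, the restriction of $(f,h)$ to $X$ is regular. Moreover,
$$\|f-u\|_{L^p(B)}\le b\eta+2M\,\mathfrak m(B\setminus K_1)^{1/p}\le(b+M)\eta,\qquad\|h-g\|_{L^p(B)}\le2(b+1)\eta.$$
Since $\eta$ is arbitrary, for every ball $B$ there are regular $(f,h)$ arbitrarily close to $(u,g)$ in $L^p(B)\times L^p(B)$.

**Step 4. Cutoff.** For $R>0$ put $\chi_R(x)=\min\{1,(2-d(x,x_0)/R)^+\}$ and
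$$T_R(f,h)=\big(\chi_Rf,\ \chi_{3R}\,(h+|f|/R)\big).$$
If $(f,h)$ is regular, then $T_R(f,h)\in\mathcal R$. Indeed, both components are bounded Lipschitz functions with bounded support. To check (6), let $d(x,y)\le\min\{\varepsilon,R\}$. If $d(x,x_0)>3R$, then $\chi_Rf$ vanishes at $x$ and at $y$. Otherwise $\chi_{3R}(x)=1$, and
$$|(\chi_Rf)(x)-(\chi_Rf)(y)|\le|f(x)-f(y)|+|f(x)|\,|\chi_R(x)-\chi_R(y)|\le\Big(h(x)+\frac{|f(x)|}R\Big)d(x,y).$$

With $B=B(x_0,6R)$, the map $T_R$ is continuous from $L^p(B)\times L^p(B)$ to $L^p\times L^p$. By Step 3, $T_R(u,g)$ therefore lies in the closure of $\mathcal R$. Finally, $T_R(u,g)\to(u,g)$ as $R\to\infty$, by dominated convergence. ∎

## 5. Proof of the theorem

Let $\mathcal P$ be one of $\mathcal P_{\rm AGS}$, $\mathcal P_{\mathscr C}$ and $\mathcal P_{\mathscr C,\rm Lip}$, where the last two may be defined with any $\theta$ satisfying (3). If $X$ is complete, allow also $\mathcal P=\mathcal P_{\rm curve}$. We claim that
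$$\mathcal R\subset\mathcal P\subset\overline{\mathcal R},$$
where the closure is taken in $L^p\times L^p$.

For the first inclusion, let $(f,h)\in\mathcal R$. By (6), $\operatorname{lip}f\le h$, so $(f,h)\in\mathcal P_{\rm AGS}$. Since $h$ is finite, Lemma 1(b) applied to arc-length parametrizations gives $(f,h)\in\mathcal P_{\rm curve}$. By symmetry, (6) holds with $\min\{h(x),h(y)\}$ in place of $h(x)$. Summing along a chain gives $(f,h)\in\mathcal P_{\mathscr C,\rm Lip}\subset\mathcal P_{\mathscr C}$.

For the second inclusion, every pair in $\mathcal P$ is admissible by Lemma 1. For the chain classes, hypothesis (c) follows by testing the two-point chains $(x,y)$ and $(y,x)$. Proposition 2 now gives $\mathcal P\subset\overline{\mathcal R}$.

Thus all these classes have the same closure. The energy (2) does not change when a class is replaced by its closure, since each $(u_n,g_n)$ may be moved by less than $1/n$ in $L^p\times L^p$. Hence the relaxed energies coincide, and so do the spaces and their norms. ∎

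**Remark.** Completeness was used only in Lemma 1(a), to see that a path lying in $X$ at almost every time lies in $X$. It cannot be dropped there. On $\mathbb R\setminus\mathbb Q$ with Lebesgue measure all curves are constant, so $H^{1,p}_{\rm curve}=L^p\ne H^{1,p}_{\rm AGS}$ [CC, Example 3.4].

## References

[AD] L. Ambrosio, S. Di Marino, *Equivalent definitions of BV space and of total variation on metric measure spaces*, J. Funct. Anal. 266 (2014), 4150–4188.

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces*, Rev. Mat. Iberoam. 29 (2013), 969–996.

[APS] L. Ambrosio, E. Pasqualetto, N. Shanmugalingam, *On the equivalence of BV notions in metric measure spaces*, arXiv:2606.22899.

[CC] E. Caputo, N. Cavallucci, *Sobolev spaces via chains in metric measure spaces*, arXiv:2408.15071.

[Ch] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999), 428–517.

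[EB] S. Eriksson-Bique, *Density of Lipschitz functions in energy*, Calc. Var. Partial Differential Equations 62 (2023), article 60.

[HK] J. Heinonen, P. Koskela, *Quasiconformal maps in metric spaces with controlled geometry*, Acta Math. 181 (1998), 1–61.

[JSYY] R. Jiang, N. Shanmugalingam, D. Yang, W. Yuan, *Hajłasz gradients are upper gradients*, arXiv:1307.5134.

[LP] D. Lučić, E. Pasqualetto, *Yet another proof of the density in energy of Lipschitz functions*, Manuscripta Math. (2024), doi:10.1007/s00229-024-01562-2.

[S] G. Savaré, *Sobolev spaces in extended metric-measure spaces*, arXiv:1911.04321.
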